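\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\di{dist}
\DeclareMathOperator\tr{Tr}
\DeclareMathOperator\sinc{sinc}
\DeclareMathOperator\spr{spr}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Short paths in the homogeneous spaces of Lie groups with a bi-invariant metric\footnote{2020 MSC Primary 22E65, 58B20; Secondary 53C22, 47B10, 15A60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a Lie group of any dimension with a continuous bi-invariant Finsler metric. We prove that minimal vectors generate short paths in the quotients $G/H$, and we characterize all short paths by a first order condition, up to an optimal radius. For a Banach-Lie group with an invariant compatible norm, $H$ can be any closed subgroup. We then ask whether, for unitary groups, the radius can be measured with the uniform norm. For the $p$-norms we prove that the classical radius $\pi/2$ is valid if and only if $p\ge\pi/2$. The radius $\pi/6$ is valid for all unitarily invariant matrix norms.
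\end{abstract}

\section{Introduction}

This paper is concerned with the short (distance minimizing) paths of a homogeneous space $M=G/H$, where $G$ is a Lie group with a bi-invariant Finsler metric and $M$ has the quotient metric. The group can be infinite dimensional, and the norm need not be smooth or strictly convex. In the first part we prove that the norm of the logarithm is convex along one-parameter segments (Theorem \ref{convex}). In the second part we show that, below an explicit radius, a path of $M$ is short exactly when it is \emph{quasi-autonomous}: a single linear functional on the Lie algebra computes its speed at all times (Theorem \ref{main}). The third part deals with groups of operators.

\smallskip

For Riemannian metrics the picture is classical. Horizontal one-parameter groups project to geodesics, and Klingenberg's lemma bounds the injectivity radius by means of the curvature and the shortest closed geodesic. The projection property extends to smooth, strongly convex norms \cite{ad}. For norms that are only continuous there are no Jacobi fields, and first order conditions may fail to give even local minimality; see \cite{fpr} for left-invariant examples in dimension three.

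\smallskip

Our starting point is the work of Larotonda \cite{lar19}. He proved that in a group with a bi-invariant metric one-parameter groups are short, and he characterized all short paths in terms of their logarithms \cite[Theorems 4.11 and 4.22]{lar19}. For quotients he treated normal subgroups \cite[Theorem 4.35]{lar19}. He conjectured that in general a short path with minimal velocities projects to a locally short path \cite[Remark 3.31]{lar19}. Here $z$ is \emph{minimal} if $|z|\le|z+w|$ for all $w$ in the Lie algebra $\h$ of $H$. The closest results that we know are the following.
\begin{itemize}
\item[-] For the unitary group of a $C^*$-algebra modulo that of a subalgebra, minimal vectors of uniform norm at most $\pi/2$ generate short paths (Dur\'an, Mata-Lorenzo and Recht \cite{dmr}). For the Schatten norms with $p$ even, the radius $\pi/4$ was obtained in \cite{alr}. Finite von Neumann algebras were studied in \cite{acl}.
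\item[-] For $U(n)$ modulo the unitary group of a $*$-subalgebra, and any unitarily invariant norm with $\|\cdot\|_\infty\le|\cdot|$, minimal vectors with $|z|<\pi/2$ generate short paths. There is a similar statement for $SU(n)$. This is a recent theorem of Larotonda \cite{lar26}, based on the convexity of sums of eigenvalues proved by Larotonda and Miglioli \cite{lmconv}. Uniqueness, the optimal radius for each norm, and operator ideals are left open in \cite[Section 5]{lar26}.
\item[-] In a compact semisimple group, with $H$ trivial, short paths are quasi-autonomous and the converse holds within the injectivity radius \cite{lmhofer}.
\end{itemize}

For Banach-Lie groups our theorem takes the following form (Corollary \ref{banach}). Let $|\cdot|$ be an $\Ad$-invariant norm defining the topology of the Lie algebra, let $H$ be any closed subgroup, and put
\begin{equation}\label{deltaell}
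\delta=\sup\{|[x,y]|:|x|,|y|\le1\},\qquad \ell=\inf\{|w|:e^w\in H,\ w\notin\h\}.
\end{equation}
Then \emph{a path of $G/H$ of length at most $\min\{\pi/\delta,\ell/2\}$ is short if and only if it is quasi-autonomous}. In particular, minimal vectors generate short paths up to that length. The radius is exact for flag manifolds, for every unitarily invariant norm. The conjecture of \cite{lar19} follows for segments, and for all paths if the bi-invariant norm is smooth or strictly convex. Without such restrictions it is false (Remark \ref{conj}).

\smallskip

In the unitary group itself, the segment generated by $z$ is short for every unitarily invariant norm as soon as $\|z\|_\infty\le\pi$, however large $|z|$ may be \cite{alv}. One would therefore hope for the theorem of \cite{dmr}, with its hypothesis $\|z\|_\infty\le\pi/2$, for all these norms. We show that for the $p$-norms this holds precisely when $p\ge\pi/2$ (Theorem \ref{schatten} and Proposition \ref{counter}). For all unitarily invariant matrix norms it holds with $\pi/6$ in place of $\pi/2$ (Theorem \ref{allnorms}). We have not found the best constant in this last statement; we prove that it is less than $1.17$.

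\smallskip

Section \ref{prelim} fixes the definitions. Section \ref{biinv} contains the convexity theorem. Since no eigenvalues are available, we attach to each norming functional a non-negative quadratic form on the Lie algebra, and we compute the second variation with its spectral measures. Section \ref{homog} contains the main theorem. The passage from convexity along a fiber to minimality in the quotient follows the strategy of \cite{alr,lar26}. The applications are in Section \ref{examples}.

\section{Lie groups and quotient metrics}\label{prelim}

Let $G$ be a Lie group modeled on a Hausdorff locally convex space, with Lie algebra $\g$ and a smooth exponential map. We write $e^{\ad x}=\Ad_{e^x}$ and recall from \cite[Proposition II.5.7]{neeb} that
$$
\exp_{*x}v=e^x\kappa_xv,\qquad \kappa_xv=\int_0^1e^{-s\ad x}v\,ds .
$$
Paths are piecewise $C^1$ and parametrized on $[0,1]$, and assertions on velocities refer to the times that are not corners.

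\begin{defi}[Invariant semi-norms and norming functionals]
An \emph{invariant Finsler semi-norm} is a continuous, subadditive, positively homogeneous and $\Ad$-invariant function $|\cdot|:\g\to\R_{\ge0}$. A path $\Gamma\subset G$ has velocity $\xi=\Gamma^{-1}\dot\Gamma$ and length $L(\Gamma)=\int|\xi|$. The infimum of lengths is denoted by $\di$. A linear functional $\varphi$ \emph{norms} $x$ if $\varphi\le|\cdot|$ and $\varphi(x)=|x|$.
\end{defi}

Norming functionals exist by the Hahn-Banach theorem, and they are continuous. The next lemma collects facts from \cite[Section 4]{lar19}; for the second order inequality see \cite{lr}.

\begin{lem}\label{gauss}
\begin{enumerate}
\item If $\varphi$ norms $x$, then $\varphi\circ\ad x=0$ and $\varphi([v,[v,x]])\le0$ for all $v$.
\item If $\varphi$ is continuous and $\varphi\circ\ad x=0$, then $\varphi\circ e^{s\ad x}=\varphi=\varphi\circ\kappa_x$.
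\item For any path $y\subset\g$ we have $|y_1|-|y_0|\le L(e^y)\le\int|\dot y|$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $s\mapsto\varphi(e^{s\ad v}x)$ has a maximum at $0$, which gives 1. For 2, differentiate in $s$. The function $t\mapsto|y_t|$ is Lipschitz. Take a time $t$ where it is differentiable, and let $\varphi$ norm $y_t$. Then $|y_s|-\varphi(y_s)$ has a minimum at $s=t$, so
$$
\tfrac{d}{dt}|y_t|=\varphi(\dot y_t)=\varphi(\kappa_{y_t}\dot y_t)\le|\kappa_{y_t}\dot y_t|\le|\dot y_t|.
$$
Integrating gives 3.
\end{proof}

\subsection{The quotient}

We fix a subgroup $H\subset G$ and a closed subspace $\h\subset\g$ such that $\exp\h\subset H$ and every path of $G$ contained in $H$ has its velocities in $\h$. Then $\Ad_H\h=\h$. Any closed subgroup of a Banach-Lie group qualifies, with $\h=\{w:e^{\R w}\subset H\}$, because $e^{t\dot k(0)}=\lim_nk(t/n)^n$ when $k(0)=1$. Let $M=G/H$ and $o=H\in M$.

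\begin{defi}[Quotient length]
A path in $M$ is a projection $\gamma=\Gamma\cdot o$ of a path $\Gamma\subset G$, which we call a \emph{lift}. The affine space $\mathcal X_t=\Ad_{\Gamma_t}(\xi_t+\h)$ does not depend on the lift. We put
$$
\mu_t=\inf_{x\in\mathcal X_t}|x|=\inf_{w\in\h}|\xi_t+w|,\qquad L_M(\gamma)=\int_0^1\mu_t\,dt .
$$
The infimum of these lengths is $d_M$, and $\gamma$ is \emph{short} if $L_M(\gamma)=d_M(\gamma_0,\gamma_1)$. A lift is \emph{isometric} if $L(\Gamma)=L_M(\gamma)$.
\end{defi}

When $M$ is a manifold with the path lifting property, this is the quotient metric of \cite[Section 3]{lar19}. The group $G$ acts on $M$ preserving lengths.

\begin{rem}[Almost isometric lifts]\label{almost}
As in \cite[Theorem 3.25]{lar19}, for each $\varepsilon>0$ there is a lift of length at most $L_M(\gamma)+\varepsilon$ with prescribed initial point. Indeed, by compactness there is a step function $w_t\in\h$ with $|\xi_t+w_t|\le\mu_t+\varepsilon$. Solve $\dot kk^{-1}=w$, $k_0=1$, by products of exponentials. Then $\Gamma k$ has velocity $\Ad_{k^{-1}}(\xi+w)$. In particular
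$$
d_M(o,g\cdot o)=\di(1,gH).
$$
\end{rem}

\begin{defi}[Admissible radius]\label{adm}
Let $\nu$ be a continuous $\Ad$-invariant semi-norm, so that $\nu(-x)=\nu(x)$, and let $B_r=\{x\in\g:\nu(x)<r\}$. We say that $R\in(0,\infty]$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\exp$ is a local diffeomorphism at each point of $B_R$, and each path starting at $e^x$ with $\nu$-length less than $R-\nu(x)$ has a \emph{logarithm}, that is, it is the exponential of a path in $B_R$ starting at $x$;
\item[(b)] if $w\in B_R$ and $e^w\in H$, then $w\in\h$.
\end{enumerate}
\end{defi}

Usually $\nu=|\cdot|$; the auxiliary semi-norm allows us to include non-reversible metrics. Condition (a) holds if $\exp$ is a diffeomorphism of $B_R$ onto an open set that no path from $1$ of $\nu$-length less than $R$ can leave. That is the situation of \cite[Theorem 4.11]{lar19}, but we do not require injectivity.

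\begin{prop}\label{admbanach}
Let $G$ be a Banach-Lie group and let $\nu$ be an invariant norm defining the topology of $\g$. Compute $\delta,\ell$ as in \eqref{deltaell} with this norm. Then every positive $R\le\min\{2\pi/\delta,\ell\}$ is admissible.
\end{prop}
\begin{proof}
Condition (b) is the definition of $\ell$. The function $\zeta/(1-e^{-\zeta})$ is holomorphic for $|\zeta|<2\pi$. Hence $\kappa_x$ is invertible for $x\in B_R$, and its inverse is uniformly bounded on each smaller ball. Given a path as in (a), let $y$ be its logarithm on a maximal interval. By Lemma \ref{gauss}.3, $\nu(y_t)\le r$ for some $r<R$. So $\dot y=\kappa_y^{-1}\xi$ is bounded, and $y$ has a limit in $B_R$ at the end of the interval. Since $\exp$ is a local diffeomorphism there, the interval is $[0,1]$.
\end{proof}

\section{Bi-invariant metrics and convexity}\label{biinv}

In this section we only assume condition (a). The invariant Finsler semi-norm $|\cdot|$ is arbitrary, and unrelated to $\nu$.

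\subsection{The quadratic form of a norming functional}

Fix $z\in B_{R/2}$ and a functional $\varphi$ that norms it. Put
$$
A=\ad z,\qquad Q(x,y)=\varphi([x,Ay]).
$$
By Lemma \ref{gauss} we have $Q(x,y)-Q(y,x)=\varphi(A[x,y])=0$ and $Q(x,x)\ge0$, and the operators $e^{sA}$ preserve $Q$. Thus $s\mapsto Q(x,e^{sA}x)$ is continuous, even and positive definite. By Bochner's theorem there is a unique finite, positive, symmetric measure $\sigma_x$ on $\R$ such that
$$
Q(x,e^{sA}x)=\int\cos(s\lambda)\,d\sigma_x(\lambda).
$$

\begin{lem}\label{support}
Each $\sigma_x$ is concentrated in $[-\pi,\pi]$.
\end{lem}
\begin{proof}
For $t\in[0,2]$ we have $tz\in B_R$, so $q_t=\kappa_{tz}^{-1}x$ exists and is continuous in $t$. Write $\sinc u=\sin u/u$. Then
$$
Q(x,e^{sA}x)=\int_0^1\!\!\int_0^1Q(q_t,e^{(s+ta-tb)A}q_t)\,da\,db=\int\cos(s\lambda)\sinc^2(t\lambda/2)\,d\sigma_{q_t}(\lambda).
$$
Hence $d\sigma_x=\sinc^2(t\lambda/2)\,d\sigma_{q_t}$, and by Tonelli's theorem
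$$
\int\left(\int_0^2\frac{dt}{\sinc^2(t\lambda/2)}\right)d\sigma_x(\lambda)\le\int_0^2Q(q_t,q_t)\,dt<\infty .
$$
The inner integral diverges when $|\lambda|>\pi$.
\end{proof}

\begin{teo}[Convexity along segments]\label{convex}
Let $z_t\in B_{R/2}$, $t\in[0,1]$, be a smooth path with $e^{z_t}=e^{z_0}e^{tw}$. Then $t\mapsto|z_t|$ is convex.
\end{teo}
\begin{proof}
A continuous function is convex if at each interior point it is touched from below by a $C^2$ function whose second derivative at that point is non-negative. Fix an interior point and shift the parameter so that it is $t=0$. Let $z,x,\ddot z$ be the value and the first two derivatives of the path there, and let $\varphi,A,Q$ be as above. The touching function will be
$$
f(t)=\varphi(e^{t\ad v}z_t),\qquad v=-\pi^{-2}Ax .
$$
Clearly $f(t)\le|z_t|$ and $f(0)=|z|$. Moreover
\begin{equation}\label{second}
f''(0)=\varphi([v,[v,z]])+2\varphi([v,x])+\varphi(\ddot z)=-\frac{Q(Ax,Ax)}{\pi^4}+\frac{2Q(x,x)}{\pi^2}+\varphi(\ddot z).
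\end{equation}
To compute the last term we use that $\kappa_{z_t}\dot z_t=w$ is constant. The formula for $\exp_*$ gives
$$
\frac{d}{dt}\Big|_{t=0}e^{-s\ad z_t}x=-e^{-sA}\int_0^s[e^{uA}x,x]\,du .
$$
Differentiating $\varphi(\kappa_{z_t}\dot z_t)$ and using Lemma \ref{gauss}.2, we obtain
$$
\varphi(\ddot z)=-\int_0^1\!\!\int_0^s\varphi([x,e^{uA}x])\,du\,ds=-\int_0^1\!\!\int_0^s\!\!\int_0^uQ(x,e^{rA}x)\,dr\,du\,ds=-\int\frac{\lambda-\sin\lambda}{\lambda^3}\,d\sigma_x .
$$
Also $Q(Ax,Ax)=-Q(x,A^2x)=\int\lambda^2d\sigma_x$. Therefore \eqref{second} becomes
$$
f''(0)=\int\frac1{\lambda^2}\left(\frac{\sin\lambda}{\lambda}-\Big(1-\frac{\lambda^2}{\pi^2}\Big)^2\right)d\sigma_x(\lambda),
$$
with the integrand extended by continuity at $0$. For $\lambda=\pi u$ with $|u|\le1$, Euler's product gives
$$
\frac{\sin\lambda}\lambda=(1-u^2)\prod_{n\ge2}\Big(1-\frac{u^2}{n^2}\Big)\ge(1-u^2)\Big(1-u^2\sum_{n\ge2}\frac1{n^2}\Big)\ge(1-u^2)^2 .
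$$
By Lemma \ref{support}, $f''(0)\ge0$.
\end{proof}

\subsection{Convexity of balls}

We now show that segments do stay in the ball, by a continuity argument like those of \cite{mig,lar26}. We use the monodromy principle for the local diffeomorphism $\exp|_{B_R}$. It says that logarithms with a given initial point are unique. It also says that if all the paths of a continuous family have logarithms, with continuously varying initial points, then these logarithms form a continuous family.

\begin{teo}[Supporting inequality]\label{key}
Let $z,y\in B_{R/2}$. There exist $w\in B_R$ and a smooth path $z_t\in B_{R/2}$ from $z$ to $y$ such that $e^{z_t}=e^ze^{tw}$. Moreover $|w|\le|-z|+|y|$, and for every $\varphi$ that norms $z$,
$$
|y|\ge|z|+\varphi(w).
$$
\end{teo}
\begin{proof}
Let $\rho=\max\{\nu(z),\nu(y)\}$ and $y_s=(1-s)z+sy$. By (a), the path $t\mapsto e^{-z}e^{ty_s}$ has a logarithm starting at $-z$; let $w_s\in B_R$ be its endpoint. Then $w_s$ is continuous in $s$, and it is smooth because $e^{w_s}=e^{-z}e^{y_s}$. We have $w_0=0$. We put $w=w_1$, and Lemma \ref{gauss}.3 gives the bound on $|w|$.

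Let $F(s,t)=e^ze^{tw_s}$. The paths $s\mapsto F(s,t)$ have $\nu$-speed at most $C=\max_s\nu(\dot w_s)$. Fix $\eta>0$ with $\rho+C\eta<R/2$. Suppose that $F(s_0,\cdot)$ has a logarithm $Z(s_0,\cdot)$ from $z$ to $y_{s_0}$ on which $\nu\le\rho$; this is true for $s_0=0$. For each $t$, take the logarithm $Z(\cdot,t)$ of $F(\cdot,t)$ on $[s_0,s_0+\eta]\cap[0,1]$ that starts at $Z(s_0,t)$. The map $Z$ is continuous, hence smooth, and it takes values in $B_{R/2}$ by Lemma \ref{gauss}.3. By uniqueness, $Z(s,0)=z$ and $Z(s,1)=y_s$. Theorem \ref{convex}, applied to $\nu$, now gives $\nu(Z)\le\rho$ again. After finitely many steps we reach $s=1$, and we put $z_t=Z(1,t)$.

Finally, $|z_t|\ge\varphi(z_t)=|z|+t\varphi(w)+o(t)$, since $\varphi(\dot z_0)=\varphi(\kappa_z\dot z_0)=\varphi(w)$. The last assertion follows from the convexity of $|z_t|$.
\end{proof}

\begin{rem}
For unitary groups one can take $\nu=\|\cdot\|_\infty$ and $R=\pi$. This recovers the convexity of the distance proved in \cite{lmconv} for matrices, and in \cite{mig} for the uniform norm. The radius $R/2$ is already optimal for the sphere $SU(2)$.
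\end{rem}

\section{Homogeneous spaces}\label{homog}

\subsection{Quasi-autonomous paths}

The following notion extends to $M$ the one in \cite[Remark 4.24]{lar19}, whose name comes from Hofer's geometry \cite{bp}. It is the condition of Pontryagin's maximum principle, with $\varphi$ as the conserved momentum.

\begin{defi}
A path $\gamma\subset M$ is \emph{quasi-autonomous} if there is a linear functional $\varphi\le|\cdot|$ such that, for every $t$, $\varphi$ has the constant value $\mu_t$ on $\mathcal X_t$.
\end{defi}

\begin{rem}\label{transport}
Let $\Gamma$ be a lift with $\Gamma_0=1$, and put $\varphi_t=\varphi\circ\Ad_{\Gamma_t}$. The definition says that $\varphi_t|_\h=0$ and $\varphi_t(\xi_t)=\mu_t$. Note that
\begin{equation}\label{ode}
\dot\varphi_t=\varphi_t\circ\ad\xi_t .
\end{equation}
If the lift is isometric, then $\varphi_t$ norms $\xi_t$, so $\varphi_t=\varphi$ by Lemma \ref{gauss}.1. Conversely, suppose that $\varphi$ vanishes on $\h$ and norms every $\xi_t$. Then $\varphi\circ\Ad_{\Gamma_t^{-1}}$ has derivative $-\varphi\circ\ad\xi_t\circ\Ad_{\Gamma_t^{-1}}=0$. So again $\varphi_t=\varphi$, and $\Gamma$ is an isometric lift of a quasi-autonomous path.
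\end{rem}

The necessity of the condition follows from needle variations, with no restriction on the length.

\begin{prop}\label{necessary}
Every short path of $M$ is quasi-autonomous.
\end{prop}
\begin{proof}
Take interior times $t_1<\dots<t_n$, numbers $a_i>0$, and $x_i=\Ad_{\Gamma_{t_i}}(\xi_{t_i}+w_i)$ with $w_i\in\h$. Put
$$
g_i(\varepsilon)=\Gamma_{t_i+\varepsilon a_i}\,e^{\varepsilon a_iw_i}\,\Gamma_{t_i}^{-1},\qquad g=g_n\cdots g_1 .
$$
Then $g_i(\varepsilon)$ carries $\gamma(t_i)$ to $\gamma(t_i+\varepsilon a_i)$. Also $g(0)=1$ and $\dot g(0)=\sum a_ix_i$. Remove from $\gamma$ the arcs over $[t_i,t_i+\varepsilon a_i]$, and translate the piece that follows the $i$-th gap by $g_1(\varepsilon)^{-1}\cdots g_i(\varepsilon)^{-1}$. The pieces form a path from $\gamma_0$ to $g(\varepsilon)^{-1}\gamma_1$, of length $L_M(\gamma)-\varepsilon\sum a_i\mu_{t_i}+o(\varepsilon)$. We continue it to $\gamma_1$ with $s\mapsto g(\varepsilon)^{-1}g(s)\gamma_1$, $s\in[0,\varepsilon]$, whose length is at most $\varepsilon|\dot g(0)|+o(\varepsilon)$. Since $\gamma$ is short,
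$$
\sum a_i\mu_{t_i}\le\Big|\sum a_ix_i\Big| .
$$
Repeated times are allowed too, because $\mathcal X_t$ is convex. By the Mazur-Orlicz form of the Hahn-Banach theorem \cite{mo}, these inequalities give a linear $\varphi\le|\cdot|$ with $\varphi\ge\mu_t$ on $\mathcal X_t$ for all $t$. A linear functional that is bounded below on an affine space is constant there. The constant is at most $\inf_{\mathcal X_t}|x|=\mu_t$.
\end{proof}

\subsection{Geodesics}

From now on $R$ is admissible and $\nu\le|\cdot|$. By (a) and Lemma \ref{gauss}.3, a path from $1$ of length $L<R$ ends at a point $e^y$ with $\nu(y)\le|y|\le L$.

We say that the metric is of \emph{Banach type} if $G$ is a Banach-Lie group and $|\cdot|$ is equivalent to the norm of $\g$. In that case we use the norm $\|x\|=\max\{|x|,|-x|\}$ and the corresponding dual and operator norms. Minimal vectors need not exist, and we replace them by means of the theorem of Br\o ndsted and Rockafellar \cite{br}. It states that if $\varphi\le|\cdot|$ and $\varphi(x)\ge|x|-\varepsilon$, then there are $x'$ and $\varphi'$ such that
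\begin{equation}\label{BR}
\varphi'\text{ norms }x',\qquad\|x-x'\|\le\sqrt\varepsilon,\qquad\|\varphi-\varphi'\|\le\sqrt\varepsilon .
\end{equation}

\begin{lem}\label{logarithm}
Let $\gamma$ start at $o$, have length $L<R/2$, and be quasi-autonomous with functional $\varphi$. Let $\Gamma$ be a lift from $1$ of length at most $L+\varepsilon<R/2$, and let $z$ be the endpoint of its logarithm starting at $0$.
\begin{enumerate}
\item If $\varepsilon=0$, then $\varphi(z)=|z|=L$.
\item If the metric is of Banach type, then $L-C\sqrt\varepsilon\le\varphi(z)\le|z|\le L+\varepsilon$ for $\varepsilon\le1$, where $C$ does not depend on $\varepsilon$ or on the lift.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Gamma_t=e^{y_t}$. We already know that $\varphi(z)\le|z|\le L+\varepsilon$.

If $\varepsilon=0$, Remark \ref{transport} gives $0=\varphi\circ(1-e^{-\ad y_t})=\varphi\circ\ad y_t\circ\kappa_{y_t}$. As $\kappa_{y_t}$ is invertible, $\varphi\circ\ad y_t=0$. By Lemma \ref{gauss}.2, $\varphi(\dot y_t)=\varphi(\xi_t)=\mu_t$, and integrating proves 1.

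For 2, let $\psi\le|\cdot|$ and $|x|=1$, and take $x',\psi'$ as in \eqref{BR}. Then $\psi\circ\ad x=(\psi-\psi')\circ\ad x+\psi'\circ\ad(x-x')$. By homogeneity there is a constant $C_1$ such that
$$
\|\psi\circ\ad x\|\le C_1\sqrt{|x|\,(|x|-\psi(x))}\qquad\text{for all }x\in\g,\ \psi\le|\cdot| .
$$
We apply this to $\varphi_t$ and $\xi_t$. Since $\int(|\xi_t|-\varphi_t(\xi_t))\,dt\le\varepsilon$, equation \eqref{ode} and the Cauchy-Schwarz inequality give $\|\varphi_t-\varphi\|\le C_1\sqrt{(L+1)\varepsilon}$.

The operator $\ad y_t$ generates a group of isometries. So its spectrum is imaginary, and its norm equals its spectral radius \cite{sinclair}. Since $\kappa_{sy_t}$ is invertible for $0\le s\le2$, it follows that $\|\ad y_t\|\le\pi$. The function
$$
E(\zeta)=\frac1{e^\zeta-1}\Big(\frac\zeta{1-e^{-\zeta}}-1\Big)
$$
is holomorphic for $|\zeta|<2\pi$, hence $\|E(\ad y_t)\|$ is bounded by an absolute constant. From $\dot y_t=\xi_t+(\Ad_{\Gamma_t}-1)E(\ad y_t)\xi_t$ we get
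$$
\varphi(\dot y_t)=\mu_t+(\varphi_t-\varphi)\big(E(\ad y_t)\xi_t-\xi_t\big).
$$
Integrating proves 2.
\end{proof}

We come to the main theorem.

\begin{teo}[Short paths in the quotient]\label{main}
Let $R$ be admissible, with $\nu\le|\cdot|$. Let $\gamma\subset M$ be a path with $L_M(\gamma)<R/2$. Assume that the metric is of Banach type, or that $\gamma$ has an isometric lift. Then $\gamma$ is short if and only if it is quasi-autonomous.
\end{teo}
\begin{proof}
One implication is Proposition \ref{necessary}. For the other we may assume that $\gamma_0=o$, so that $\varphi|_\h=0$. Let $L=L_M(\gamma)$ and suppose that $\gamma$ is not short. By Remark \ref{almost} there is a path $\Lambda$ from $1$ to the fiber of $\gamma_1$, of length $L'<L$.

Assume first that there is an isometric lift, and let $z$ be as in Lemma \ref{logarithm}.1. Write $\Lambda_1=e^y$ with $|y|\le L'$, and take $w$ from Theorem \ref{key}. Then $e^w=e^{-z}e^y\in H$, so $w\in\h$ by (b). We obtain the contradiction
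$$
L'\ge|y|\ge|z|+\varphi(w)=L .
$$

In the Banach case take lifts of length at most $L+\varepsilon$, with $\varepsilon\to0$, and let $z=z(\varepsilon)$ be as in Lemma \ref{logarithm}.2. By \eqref{BR} there are $z'$, and $\varphi'$ norming it, with $\|z-z'\|\to0$ and $\|\varphi-\varphi'\|\to0$. In particular $|z'|\to L$. Write $\Lambda_1=e^zh$ with $h\in H$, and continue $\Lambda$ by $s\mapsto e^{z+s(z'-z)}h$. This shows that $e^{z'}h=e^y$ with $|y|\le L'+o(1)$. For small $\varepsilon$, Theorem \ref{key} applies to $z'$ and $y$. It gives $w\in B_R$ with $e^w=h$, so $w\in\h$, and $\|w\|$ is bounded independently of $\varepsilon$. Hence
$$
L'+o(1)\ge|y|\ge|z'|+(\varphi'-\varphi)(w)=L-o(1),
$$
which is again a contradiction.
\end{proof}

\begin{coro}[Distance among fibers]\label{fibers}
Let $\Gamma\subset G$ be a path from $1$ with $L(\Gamma)<R/2$. The following are equivalent:
\begin{enumerate}
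\item $L(\Gamma)=\di(1,\Gamma_1H)$.
\item There is a functional that vanishes on $\h$ and norms all the velocities $\xi_t$.
\end{enumerate}
In particular, if $z$ is minimal and $|z|\le R/2$, then $t\mapsto e^{tz}\cdot o$ is short and $d_M(o,e^z\cdot o)=|z|$.
\end{coro}
\begin{proof}
Condition 1 says that $\Gamma$ is an isometric lift of a short path. So the equivalence follows from Theorem \ref{main} and Remark \ref{transport}. If $z$ is minimal, the Hahn-Banach theorem for the sublinear function $x\mapsto\inf_{w\in\h}|x+w|$ gives a functional that norms $z$ and vanishes on $\h$. The case $|z|=R/2$ follows by continuity.
\end{proof}

\begin{coro}[Banach-Lie groups]\label{banach}
Let $G$ be a Banach-Lie group, $|\cdot|$ an invariant norm defining the topology of $\g$, and $H$ a closed subgroup. Let $r=\min\{\pi/\delta,\ell/2\}$, with $\delta,\ell$ as in \eqref{deltaell}.
\begin{enumerate}
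\item A path of $G/H$ of length at most $r$ is short if and only if it is quasi-autonomous.
\item Assume that $\g$ is reflexive and the norm is strictly convex. If $z$ is minimal and $0<|z|<r$, then $e^{tz}\cdot o$ is the only short path from $o$ to $e^z\cdot o$, up to reparametrization.
\end{enumerate}
\end{coro}
\begin{proof}
Item 1 follows from Proposition \ref{admbanach} and Theorem \ref{main}; for length exactly $r$, pass to the limit along initial arcs.

For 2, let $\gamma$ be short with these endpoints, and prolong it slightly by $e^{tz}\cdot o$, $t>1$. The prolonged path is short by Corollary \ref{fibers}, so it is quasi-autonomous. Its functional $\varphi$ norms $z$, as one sees on the last arc. By reflexivity each $\mathcal X_t$ contains a vector of norm $\mu_t$. This vector is normed by $\varphi$, so by strict convexity it equals $\mu_tz/|z|$. With $f(t)=|z|^{-1}\int_0^t\mu$, the path $e^{-f(t)z}\gamma_t$ therefore has speed zero. Since $H$ is closed, $d_M$ separates points, and $\gamma_t=e^{f(t)z}\cdot o$.
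\end{proof}

\begin{rem}[The group itself]
Let $H=\{1\}$ and let $\exp$ be injective on $B_R$. Then Theorem \ref{main} holds with $R$ in place of $R/2$. Indeed, the proof of Lemma \ref{logarithm}.1 only needs $L<R$, and the logarithm $y$ of a competitor must equal $z$. This argument does not use the symmetry of $\nu$. Thus the condition on the logarithm can be dropped from \cite[Theorem 4.22(3)]{lar19} for paths of length less than $R$, and the criterion of \cite{lmhofer} holds in any dimension.
\end{rem}

\begin{rem}[The conjecture on minimal velocities]\label{conj}
Let $|\cdot|$ be an invariant norm, and let $\Gamma$ be a short path of $G$ from $1$ whose velocities are minimal. By Proposition \ref{necessary} and Remark \ref{transport} for the trivial subgroup, one functional $\varphi$ norms all the $\xi_t$. Pick $\xi_{t_0}\ne0$ and a functional $\varphi'$ that norms it and vanishes on $\h$. If the norm is G\^ateaux smooth, then $\varphi'=\varphi$. If it is strictly convex, then all the $\xi_t$ lie on the ray of $\xi_{t_0}$. In both cases $\varphi'$ norms every $\xi_t$. So $\Gamma\cdot o$ is short on each arc of length less than $R/2$, as conjectured in \cite[Remark 3.31]{lar19}.

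Some restriction is needed. Take $G=G_1\times\R$ with the maximum of the two norms, and $H=\R$. For any unit speed path $\gamma\subset G_1$, the path $(\gamma_t,t)$ is short and has minimal velocities. A circle in the Euclidean plane $G_1$ refutes the conjecture for general paths and bi-invariant norms. A non-geodesic one-parameter group of a left-invariant Riemannian metric on $G_1$ refutes it for segments, if bi-invariance is dropped.
\end{rem}

\section{Applications and examples}\label{examples}

\subsection{Adjoint orbits and loop groups}

In Corollary \ref{banach}, let $H$ be the stabilizer of $a\in\g$. If $e^w\in H$, then $\kappa_w[w,a]=a-e^{-\ad w}a=0$, so $w\in\h$ provided that $|w|<2\pi/\delta$. Hence $r=\pi/\delta$ for every adjoint orbit. This applies, for instance, to the group of isometries of any Banach space. In general the term $\ell/2$ cannot be omitted, as $\R/\ell\mathbb Z$ shows.

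Now let $G=C^\infty(S^1,U(\mathcal H))$ with the supremum norm, and let $H$ be the subgroup of constant loops. Taking principal logarithms pointwise shows that $R=\pi$ is admissible. So minimal vectors of norm at most $\pi/2$ generate short paths in the space of based loops.

\subsection{Unitary groups of operator ideals}

Let $\mathcal H$ be a complex Hilbert space of dimension at least two, and let $\|\cdot\|_\infty$ be the uniform norm. Let $\mathcal I$ be a non-zero ideal of operators, complete for a norm with $|axb|\le\|a\|_\infty|x|\,\|b\|_\infty$. Let $G$ be the group of unitaries in $1+\mathcal I$, and let $H=G\cap\mathcal B$ for a unital $C^*$-algebra $\mathcal B$ of operators on $\mathcal H$. We denote by $c$ the norm of a projection of rank two.

\begin{teo}\label{ideals}
A path of $G/H$ of length at most $\pi c/2$ is short if and only if it is quasi-autonomous. In particular, minimal vectors with $|z|\le\pi c/2$ generate short paths. For every norm, this radius is optimal whenever $\mathcal B$ is the commutant of a self-adjoint operator with at least two distinct eigenvalues.
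\end{teo}
\begin{proof}
For $x\in\g$ let $\spr(x)$ be the diameter of its spectrum. Let $e_1,e_2$ be orthonormal. Compressing $x$ to their span, taking the diagonal and averaging, we get $\frac c2(|\langle xe_1,e_1\rangle|+|\langle xe_2,e_2\rangle|)\le|x|$. Hence $\spr(x)\le2|x|/c$. Subtracting a scalar from $x$ gives $|[x,y]|\le\spr(x)|y|$, so $\delta\le2/c$. If $|w|<\pi c$, the exponential is injective on the spectrum of $w$, and $w$ is a continuous function of $e^w$. Thus $\ell\ge\pi c$, and Corollary \ref{banach} applies.

Now let $e_1,e_2$ be unit eigenvectors for distinct eigenvalues. Let $S$ exchange them and vanish on their orthogonal complement. For $w\in\h$, the operator $iS$ is the off-diagonal part of the compression of $iS+w$ to their span, so $iS$ is minimal. Since $e^{i\pi S}\in H$, the path $e^{itS}\cdot o$, $t\in[0,\pi]$, is a loop of length $\pi c$. It is not short beyond its midpoint.
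\end{proof}

With the normalization of \cite{lar26} one has $1\le c\le2$, and $c=2^{1/p}$ for the $p$-norm. The non-reversible norms on $SU(n)$ treated there are covered by Theorem \ref{main}, with $\nu=\|\cdot\|_\infty$ and $R=\pi$.

\subsection{The uniform radius for the $p$-norms}

From now on we write the elements of $\g$ as $iz$ with $z=z^*$, and we call $z$ minimal when $iz$ is. Let $\mathcal M$ be a von Neumann algebra with a faithful normal finite trace $\tau$, for instance a matrix algebra. Let $\mathcal B$ be a unital $C^*$-subalgebra. We give $M=U(\mathcal M)/U(\mathcal B)$ the quotient metric of $\|x\|_p=\tau(|x|^p)^{1/p}$. For a diffuse algebra this norm dominates no positive multiple of the uniform norm, and we use a different argument.

\begin{lem}\label{scalar}
Let $p\ge\pi/2$ and $f(s)=|s|^p$. For $|a|\le\pi/2$ and $s\in\R$,
$$
f(s)\ge f(a)+f'(a)\sin(s-a).
$$
\end{lem}
\begin{proof}
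We may assume that $a>0$. With $s=ax$ the claim is
$$
\frac{|x|^p-1}p\ge\frac{\sin(a(x-1))}a .
$$
The left side is at least $|x|-1$. The right side is $1$-Lipschitz in $x$ and non-positive at $x=\pm1$. This settles the case $|x|\ge1$. For $|x|\le1$, the left side increases with $p$ and the right side increases with $a\in(0,\pi/2]$. So we may take $p=a=\pi/2$, and the claim becomes $1-\cos(\pi x/2)\le|x|^{\pi/2}$. Equality holds at $x=1$. On $(0,1]$ the logarithmic derivative of $(1-\cos(\pi x/2))/x^{\pi/2}$ is $\frac\pi2(\cot\frac{\pi x}4-\frac1x)$. It is non-negative, because $\tan(\pi x/4)\le x$ by convexity.
\end{proof}

\begin{teo}\label{schatten}
Let $\pi/2\le p<\infty$. If $z$ is minimal for the $p$-norm and $\|z\|_\infty\le\pi/2$, then $e^{itz}\cdot o$, $t\in[0,1]$, is short.
\end{teo}
\begin{proof}
Let $h\in U(\mathcal B)$, and write $e^{iz}h=e^{iy}$ with $\|y\|_\infty\le\pi$. We first recall why $\di(1,e^{iy})\ge\|y\|_p$. Let $g$ be a Fej\'er mean of the function $e^{is}\mapsto|s|$, $|s|\le\pi$. It is smooth and positive, with $|g'|\le1$. Along a path $u_t$, expanding $g^p$ in Fourier series and using H\"older's inequality, we get
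$$
\Big|\frac d{dt}\tau(g(u_t)^p)\Big|=p\,\big|\tau\big((g^{p-1}g')(u_t)\,u_t^{-1}\dot u_t\big)\big|\le p\,\|g(u_t)\|_p^{p-1}\|\dot u_t\|_p .
$$
So $\|g(u_1)\|_p-\|g(u_0)\|_p\le L(u)$, and the claim follows because the Fej\'er means converge uniformly.

It remains to prove that $\|y\|_p\ge\|z\|_p$. For $b=b^*\in\mathcal B$, the function $t\mapsto\tau(f(z+tb))$ has a minimum at $0$, so $\tau(f'(z)b)=0$. By linearity this holds for all $b\in\mathcal B$. As in the proof of Klein's inequality, we integrate Lemma \ref{scalar} against the positive measure $X\times Y\mapsto\tau(E_z(X)E_y(Y))$ given by the spectral projections. We obtain
$$
\|y\|_p^p\ge\|z\|_p^p+\operatorname{Im}\tau(f'(z)e^{-iz}e^{iy})=\|z\|_p^p+\operatorname{Im}\tau(f'(z)h)=\|z\|_p^p.\qedhere
$$
\end{proof}

The bound on $\|z\|_\infty$ is optimal by the loop in Theorem \ref{ideals}. The bound on $p$ is optimal too.

\begin{prop}\label{counter}
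In each of the following cases there are $\mathcal B\subset M_n(\mathbb C)$ and a minimal $z$ with $\|z\|_\infty=\theta$, such that $e^{itz}\cdot o$, $t\in[0,1]$, is not short for the $p$-norm:
\begin{enumerate}
\item $1\le p<\pi/2$ and $\theta=\pi/2$;
\item $p=1$ and $\theta_*<\theta<\pi/2$, where $\theta_*=1.165\ldots$ solves $\tan\theta=2\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
For $|x|\le1$ consider the symmetry
$$
J_x=\begin{pmatrix}x&\sqrt{1-x^2}\\ \sqrt{1-x^2}&-x\end{pmatrix}.
$$
Given $x_1,\dots,x_m$ with sum zero, let $J=\bigoplus_jJ_{x_j}$, $S=\bigoplus_jJ_1$ and $\mathcal B=\operatorname{span}\{1,S\}$. A multiple of $\tr(J\,\cdot)$ norms $z=\theta J$ and vanishes on $\mathcal B$, so $z$ is minimal. The blocks of $e^{iz}e^{i\theta S}$ lie in $SU(2)$. Computing traces, their eigenvalues are $e^{\pm i\beta(x_j)}$, where
$$
\beta(x)=\arccos(\cos^2\theta-x\sin^2\theta),\qquad\beta(-1)=0 .
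$$
So it suffices to arrange that $\sum_j\beta(x_j)^p<m\theta^p$.

In case 1, $\beta(x)=\frac\pi2+\arcsin x$. Take one $x_j$ equal to $-1$ and $N$ of them equal to $1/N$. As $N\to\infty$,
$$
\sum_j\beta(x_j)^p-m\theta^p\longrightarrow(p-\pi/2)(\pi/2)^{p-1}<0 .
$$
In case 2, $\beta(1)=2\theta$ and $\beta'(1)=\frac12\tan\theta>\theta$. So $\beta(x)<\theta(1+x)$ for $x=N/(N+1)$ and $N$ large. Take $N+1$ of the $x_j$ equal to this $x$, and $N$ of them equal to $-1$. Then $\sum_j\beta(x_j)<(2N+1)\theta$.
\end{proof}

\subsection{The uniform radius for unitarily invariant norms}

There is still a uniform radius that depends neither on the norm nor on the dimension. Let $\|\cdot\|_{(k)}$ be the Ky Fan norms. Let $n_+$ and $n_-$ count the positive and the negative eigenvalues of a Hermitian matrix. We use the theorem of \cite{alv}: for a unitarily invariant norm on matrices, $\di(1,e^{iy})=|y|$ whenever $\|y\|_\infty\le\pi$. Put
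$$
\theta=\pi/6,\qquad\psi(t)=\max\{-\pi/2,\min\{t,\pi/2\}\},\qquad K(a)=\tfrac14\big(\cot\theta-\cot(\theta+a)\big).
$$

\begin{lem}\label{cot}
If $-\pi/6\le m\le\pi/2$ and $-\pi\le t<m+2\theta$, then $2K(\frac{m-t}2)\le m-\psi(t)$.
\end{lem}
\begin{proof}
The function $K$ increases on $(-\pi/6,5\pi/6)$. It is concave up to $\pi/3$ and convex afterwards. Since $K(0)=0$, $K'(0)=1$ and $K(\pi/2)=1/\sqrt3<\pi/3$, we have $K(a)\le a$ for $a\le\pi/2$. This settles the case $t\ge-\pi/2$, where $\psi(t)\le t$. For $t<-\pi/2$ the worst case is $t=-\pi$, and we need $K(a)\le a-\pi/4$ on $[5\pi/12,3\pi/4]$. By convexity it is enough to check the endpoints: $K(5\pi/12)=\frac12<\frac\pi6$ and $K(3\pi/4)=\frac{1+\sqrt3}2<\frac\pi2$.
\end{proof}

\begin{prop}\label{kyfan}
Let $z,w,y$ be Hermitian matrices with $e^{iy}=e^{iz}e^{iw}$, $\|z\|_\infty\le\pi/6$ and $\|w\|_\infty,\|y\|_\infty\le\pi$. Let $P_+,P_-$ be mutually orthogonal projections commuting with $z$, with ranks adding up to $k$. Then
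$$
\tr\big((P_+-P_-)(z+\psi(w))\big)\le\|y\|_{(k)} .
$$
\end{prop}
\begin{proof}
The right side is the distance from $1$ to $e^{iz}e^{iw}$ for a Ky Fan norm. So it is continuous in $w$, and $1$-Lipschitz in $z$ for the trace norm. We may therefore assume that $\|w\|_\infty<\pi$. We may also replace $z$ by $\pm\theta$ on the range of $P_\pm$, since this increases the left side by the trace norm of the change.

For $|r|<\pi-\theta$ put $T=\tan\frac{z-r}2$, $W=\tan\frac w2$ and $B(r)=T+W$. The identity
$$
e^{i(z-r)}-e^{-iw}=2i(1-iT)^{-1}B(r)(1+iW)^{-1}
$$
shows that $\dim\ker B(r)$ is the multiplicity of $r$ as an eigenvalue of $y$. The ordered eigenvalues of $B(r)$ are continuous and strictly decreasing in $r$. Hence, for $0\le r<\pi-\theta$, the singular values $s_j(y)$ satisfy
\begin{equation}\label{count}
\#\{j:s_j(y)>r\}=n_+(B(r))+n_-(B(-r)).
\end{equation}
Let $A_\pm$ be the compression of $\theta\pm\psi(w)$ to the range of $P_\pm$. We claim that
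\begin{equation}\label{inertia}
n_+(B(r))\ge n_+(A_+-r)\qquad\text{for }0\le r<\theta+\pi/2 .
\end{equation}
Put $m=r-\theta$, $b=(r+\theta)/2$ and $\alpha=\tan b-\tan\frac m2>0$. Then $B(r)\ge W-\tan b+\alpha P_+$. Let $e$ be in the range of $P_+$, and let $x=g(w)e$ for a real function $g$. From $\alpha\|P_+x\|^2\ge2\operatorname{Re}\langle x,e\rangle-\|e\|^2/\alpha$ we get
$$
\langle B(r)x,x\rangle\ge\langle\chi(w)e,e\rangle,\qquad\chi(t)=\big(\tan\tfrac t2-\tan b\big)g(t)^2+2g(t)-1/\alpha .
$$
For $t<2b$ choose $g(t)=(\tan b-\tan\frac t2)^{-1}$. By Lemma \ref{cot},
$$
\chi(t)=\cos^2b\,\big(\cot(b-\tfrac t2)-\cot\theta\big)=-4\cos^2b\;K\big(\tfrac{m-t}2\big)\ge2\cos^2b\,(\psi(t)-m).
$$
For $t\ge2b$ the same lower bound holds if $g(t)$ is large enough. Thus $\langle B(r)x,x\rangle\ge2\cos^2b\,\langle(A_+-r)e,e\rangle$, and \eqref{inertia} follows because $x$ is linear in $e$.

Changing the signs of $z$ and $w$ gives $n_-(B(-r))\ge n_+(A_--r)$. By \eqref{count}, the number of singular values of $y$ above $r$ is at least $n_+(A_+\oplus A_--r)$. This is trivially true for $r\ge\theta+\pi/2$ as well. So $s_j(y)$ is at least the $j$-th largest eigenvalue of $A_+\oplus A_-$, and we add over $j\le k$.
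\end{proof}

\begin{teo}\label{allnorms}
Let $\mathcal B\subset M_n(\mathbb C)$ be a unital $*$-subalgebra, and give $U(n)/U(\mathcal B)$ the quotient metric of any unitarily invariant norm. If $z$ is minimal and $\|z\|_\infty\le\pi/6$, then $e^{itz}\cdot o$, $t\in[0,1]$, is short.
\end{teo}
\begin{proof}
Let $\tr(a\,\cdot)$, with $a=a^*$, norm $z$ and vanish on $\mathcal B$. By Lemma \ref{gauss}.1, $a$ commutes with $z$. Any point of the fiber is $e^{iy}=e^{iz}e^{iw}$, with $w\in\mathcal B$ and $\|w\|_\infty,\|y\|_\infty\le\pi$. Let $D$ be the diagonal of $z+\psi(w)$ in a common eigenbasis of $a$ and $z$. Proposition \ref{kyfan} gives $\|D\|_{(k)}\le\|y\|_{(k)}$ for all $k$. By Fan's dominance theorem \cite[Theorem IV.2.2]{bhatia},
$$
|y|\ge|D|\ge\tr(aD)=\tr(az)+\tr(a\psi(w))=|z| .\qedhere
$$
\end{proof}

\noindent$\S$ By Proposition \ref{counter}, the largest constant that can replace $\pi/6$ in Theorem \ref{allnorms} lies in $[\pi/6,\theta_*]$. Its value remains open.

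\end{document}
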